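\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CME}{\mathrm{CME}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
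\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Carleson measure estimates without Harnack chains]{Carleson measure estimates and the $A_\infty$ property of elliptic measure without Harnack chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{31B05, 35J25, 42B25, 42B37}
\keywords{Elliptic measure, Carleson measures, $A_\infty$ weights, semi-uniform domains}

\begin{abstract}
Let $L$ be a real divergence form elliptic operator with bounded measurable coefficients in an open set $\Omega$ with Ahlfors regular boundary. When $\Omega$ has corkscrew points and Harnack chains, Cavero, Hofmann, Martell and Toro proved that elliptic measure is $A_\infty$ if and only if bounded solutions satisfy a quadratic Carleson measure estimate. We find the form that this theorem takes when both geometric hypotheses are dropped: elliptic measure is $A_\infty$ if and only if $\Omega$ is semi-uniform and bounded solutions satisfy a Carleson measure estimate with some finite exponent $q$. We also determine the exponent. The weak-$A_\infty$ inequality with power $1/p$ gives the estimate for all $q\ge2$ with $q>p$, with no connectivity or rectifiability, and this fails for $q=p$ even in semi-uniform domains. In particular, a weak reverse H\"older inequality with exponent $2$ for the Poisson kernel always implies the classical Carleson measure and square function estimates.
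\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main results}

Kenig, Kirchheim, Pipher and Toro showed in \cite{KKPT} that, in a Lipschitz domain $\Omega\subset\R^{n+1}$, the elliptic measure $\omega_L$ of a real operator $Lu=-\dv(A\nabla u)$ is an $A_\infty$ weight as soon as all bounded solutions satisfy
\begin{equation}\label{cme2}
\sup_{x\in\pom,\ r>0}\frac1{r^n}\iint_{B(x,r)\cap\Omega}|\nabla u(X)|^2\delta(X)\,dX\le C\|u\|_{L^\infty(\Omega)}^2,
\end{equation}
where $\delta(X)=\dist(X,\pom)$. Cavero, Hofmann, Martell and Toro \cite[Theorem 1.1]{CHMT} proved that the two properties are equivalent in every 1-sided chord-arc domain, that is, whenever $\pom$ is Ahlfors regular and $\Omega$ has interior corkscrew points and Harnack chains. Ahlfors regularity has since been relaxed \cite{CDMT}, but the proofs of both implications rely on Harnack chains.

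For the Laplacian one knows what happens without them. In an open set with corkscrew points and Ahlfors regular boundary, \eqref{cme2} is equivalent to uniform rectifiability of the boundary \cite{HMM,GMT}, which by itself does not give absolute continuity \cite{BJ}. Building on work of Aikawa and Hirata \cite{AH}, Azzam \cite{Azz} proved that harmonic measure is $A_\infty$ exactly when the boundary is uniformly rectifiable and the domain is semi-uniform. The weak-$A_\infty$ property was characterized in \cite{AHMMT}.

For general coefficients rectifiability is not available, since elliptic measure can be comparable to Hausdorff measure on a purely unrectifiable set \cite{DM}, and much less is known. Hofmann and Le \cite{HL} derived the weak-$A_\infty$ property from the stronger form of \eqref{cme2} that has the BMO norm of the data on the right, and left open the converse for general $L$. Cao, Hidalgo-Palencia and Martell \cite{CHM} showed that, in the presence of corkscrew points, weak-$A_\infty$ gives a \emph{partial} version of \eqref{cme2}, in which only one component of each Whitney region is counted.

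In this paper we obtain estimates on the whole of $\Omega$. To do so one must allow the exponent to vary. Set
\[
\cD u(X):=\Big(\delta(X)^{1-n}\iint_{B(X,\delta(X)/2)}|\nabla u|^2\,dY\Big)^{1/2}.
\]
For $2\le q<\infty$ we say that $L$ satisfies $\CME_q$ if there is $C$ such that, for every bounded weak solution of $Lu=0$ in $\Omega$,
\begin{equation}\label{cmeq}
\sup_{x\in\pom,\ r>0}\frac1{r^n}\iint_{B(x,r)\cap\Omega}\cD u(X)^q\,\frac{dX}{\delta(X)}\le C\|u\|_{L^\infty(\Omega)}^q.
\end{equation}
By Fubini's theorem $\CME_2$ is equivalent to \eqref{cme2}, and by Caccioppoli's inequality the condition weakens as $q$ grows. Our first result characterizes the $A_\infty$ property with no background hypothesis other than Ahlfors regularity.

\begin{theorem}\label{thm:char}
Let $\Omega\subset\R^{n+1}$, $n\ge2$, be an open set with Ahlfors regular boundary, and let $L$ be a real, not necessarily symmetric, elliptic operator. The following are equivalent:
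\begin{enumerate}
\item[$(a)$] $\Omega$ is semi-uniform (cf.\ Definition \ref{def:su}) and $L$ satisfies $\CME_q$ for some $q<\infty$.
\item[$(b)$] $\omega_L\in A_\infty(\pom)$ (cf.\ Definition \ref{def:ainfty}).
\end{enumerate}
\end{theorem}

Every 1-sided chord-arc domain is semi-uniform. Thus $(a)\Longrightarrow(b)$ extends the corresponding implication of \cite{CHMT} to the largest class of open sets in which $(b)$ can hold. The harder implication is the converse. It follows from our second result, which needs no connectivity at all and identifies the exponent.

\begin{theorem}\label{thm:sharp}
Let $\Omega$ and $L$ be as in Theorem \ref{thm:char} and let $1<p<\infty$. Suppose that
\begin{equation}\label{Wp}
\omega_L^X(F)\le C\Big(\frac{\sigma(F)}{\sigma(\Delta)}\Big)^{1/p}\omega_L^X(2\Delta)
\end{equation}
for every surface ball $\Delta=B\cap\pom$ of radius less than $\diam(\pom)$, every $X\in\Omega\setminus4B$ and every Borel set $F\subset\Delta$. If $q\ge2$ and $q>p$, then $L$ satisfies $\CME_q$. Moreover, for bounded Borel $f$ the solution $u_f(X)=\int f\,d\omega_L^X$ satisfies
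\begin{equation}\label{Lq}
\iint_{\{X\in\Omega:\ \delta(X)<\diam(\pom)\}}\cD u_f(X)^q\,\frac{dX}{\delta(X)}\le C\int_{\pom}|f|^q\,d\sigma .
\end{equation}
\end{theorem}

In a 1-sided chord-arc domain, \cite{CHMT} gives $\CME_2$ whatever the value of $p$. One might hope for the same in semi-uniform domains, so that Theorem \ref{thm:char} would hold with $q=2$. This is false, and the condition $q>p$ cannot be improved.

\begin{theorem}\label{thm:example}
For all $n\ge2$ and $2\le p<\infty$ there exist a semi-uniform domain $\Omega\subset\R^{n+1}$ with Ahlfors regular boundary and a real symmetric elliptic operator $L$ such that $\omega_L\in A_\infty(\pom)$ and \eqref{Wp} holds, but $\CME_p$, and hence \eqref{cme2}, fails.
\end{theorem}

We record two consequences of Theorem \ref{thm:sharp}.

\begin{corollary}\label{cor}
Let $\Omega$ and $L$ be as in Theorem \ref{thm:char}, with $\Omega$ bounded or $\pom$ unbounded.
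\begin{enumerate}
\item[$(i)$] $\omega_L$ is weak-$A_\infty$ if and only if, for some $q<\infty$, the estimate \eqref{cmeq} holds for all $u=u_f$, $f\in C_c(\pom)$, with $\|f\|_{\mathrm{BMO}(\sigma)}$ in place of $\|u\|_{L^\infty(\Omega)}$. Under \eqref{Wp} one may take any $q\ge2$ with $q>p$.
\item[$(ii)$] Suppose that $d\omega_L^X=k^Xd\sigma$ and that, for $\Delta$ and $X$ as in \eqref{Wp},
\[
\Big(\frac1{\sigma(\Delta)}\int_\Delta(k^X)^{p'}d\sigma\Big)^{1/p'}\le C\,\frac{\omega^X_L(2\Delta)}{\sigma(\Delta)} .
\]
Then \eqref{cmeq}, \eqref{Lq} and the estimate in $(i)$ hold with $q=\max\{2,p\}$. In particular, if $p=2$ then \eqref{cme2} holds and $\iint_\Omega|\nabla u_f|^2\delta\,dX\le C\|f\|^2_{L^2(\sigma)}$.
\end{enumerate}
\end{corollary}

With $q=2$, part $(i)$ is due to \cite{DKP} in Lipschitz domains and to \cite{Zha} in 1-sided chord-arc domains. The hypothesis of $(ii)$ is the condition on the Poisson kernel that corresponds to solvability of the $L^p$ Dirichlet problem, see \cite{HL,MPT}.

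Let us describe the proof of Theorem \ref{thm:sharp}. The integration by parts used in \cite{CHMT,CHM} controls $\nabla u$ only where a normalized Green function is comparable to $\delta$. A Whitney region may have other components, and new ones may appear at every scale. We control them by means of Federer's density theorem, by which a boundary of finite measure has at most two sides almost everywhere. That two-sidedness forces regularity is a familiar principle, see \cite{DJ}. Here it shows that, as long as $u$ takes two separated values near each cube of a family, the two sides are already occupied and a Carleson family of poles sees everything. A martingale argument then counts how often the size of the separation can change, and this is where $q>p$ is used.

Section \ref{sec:prelim} contains the preliminaries. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, Theorem \ref{thm:char} and Corollary \ref{cor} in Section \ref{sec:char}, and Theorem \ref{thm:example} in Section \ref{sec:example}.

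\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
\begin{itemize}
\item Until Section \ref{sec:example}, $\Omega\subset\R^{n+1}$, $n\ge2$, is open, $\sigma=H^n|_{\pom}$ and $R_0=\diam(\pom)$. The boundary is Ahlfors regular: the surface balls $\Delta(x,r)=B(x,r)\cap\pom$ satisfy $\sigma(\Delta(x,r))\approx r^n$ for $x\in\pom$ and $0<r<R_0$.
\item An elliptic operator is $L=-\dv(A\nabla)$ with $A$ real, measurable and bounded, and $A\xi\cdot\xi\ge c|\xi|^2$. Solutions are continuous weak solutions in $W^{1,2}_{\rm loc}$. We write $\omega^X=\omega_L^X$ and $\omega^X(B)=\omega^X(B\cap\pom)$.
\item Implicit constants depend on $n$, Ahlfors regularity, ellipticity, and the constants and exponents in the hypotheses. The letter $m_0$ denotes a large integer depending only on $n$ and Ahlfors regularity.
\end{itemize}

\subsection{Some definitions}

\begin{definition}[\textbf{Semi-uniform}, \cite{AH}]\label{def:su}
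$\Omega$ is semi-uniform if there is $C$ such that any $X\in\Omega$ and $y\in\pom$ are joined by a \emph{cigar curve}. This is a curve in $\Omega\cup\{y\}$ of length at most $C|X-y|$ such that each of its points $Z$ divides it into two arcs, the shorter of which has length at most $C\delta(Z)$.
\end{definition}

\begin{definition}[\textbf{Weak-$A_\infty$ and $A_\infty$}]\label{def:ainfty}
$\omega_L$ is weak-$A_\infty$ if \eqref{Wp} holds for some $p<\infty$. As in \cite{Azz}, it is doubling if for each $\kappa>0$ there is $C_\kappa$ such that $\omega^X(2\Delta)\le C_\kappa\,\omega^X(\Delta)$ whenever $\Delta$ has radius $r<R_0$ and $\dist(X,4\Delta)\ge\kappa r$. We write $\omega_L\in A_\infty(\pom)$ if $\omega_L$ is doubling and weak-$A_\infty$.
\end{definition}

In a 1-sided chord-arc domain this agrees with the definition used in \cite{CHMT}, by the change of pole formula.

\subsection{Dyadic grids and Whitney regions}

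Let $\DD$ be a dyadic grid on $\pom$, see \cite{Chr} and \cite[Section 2.3]{CHMT}. A cube $Q$ has length $\ell(Q)\in2^{\mathbb Z}$ and a center $x_Q$, with $\Delta(x_Q,c\ell(Q))\subset Q\subset\Delta(x_Q,C\ell(Q))$. For some $\beta>0$ and all $0<t<1$,
\begin{equation}\label{thin}
\sigma\big(\{x:\ \dist(x,Q)\le t\ell(Q),\ \dist(x,\pom\setminus Q)\le t\ell(Q)\}\big)\lesssim t^\beta\sigma(Q).
\end{equation}
Cubes of different generations are regarded as different. If $R_0<\infty$, the first generation consists of the single cube $\pom$, with $R_0\le\ell(\pom)\lesssim R_0$, which we call the \emph{root}. The family of subcubes of $Q$ is $\DD_Q$. A \emph{tree} $\bT$ is a family with a largest cube $Q_\bT$ that contains every cube between one of its members and $Q_\bT$.

We make $\DD$ a connected graph of bounded degree by joining each cube to its parent and to the cubes $Q'$ of its own generation with $\dist(Q,Q')\le\ell(Q)$. Let $d$ be the graph distance. A bound on $d(Q,Q')$ is quantitatively equivalent to $\ell(Q)\approx\ell(Q')\gtrsim\dist(Q,Q')$. When we say that two cubes are within distance $m$, we refer to $d$.

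For $\cG\subset\DD$ let $\mm(\cG)=\sum_{Q\in\cG}\sigma(Q)$, let $\partial_m\cG$ be the family of cubes within distance $m$ of both $\cG$ and $\DD\setminus\cG$, and put $\Per(\cG)=\mm(\partial_1\cG)$. Since the degree is bounded, $\mm(\partial_m\cG)\lesssim_m\Per(\cG)$. For a function $V$ on $\DD$ we write
\[
\|V\|_q^q=\sum_{Q}|V(Q)|^q\sigma(Q),\qquad\nabla V(Q)=\max_{d(Q,Q')=1}|V(Q)-V(Q')|.
\]

\begin{lemma}\label{lem:grad}
Let $1\le q<\infty$, let $a:\DD\to\R$ vanish outside some $\DD_{Q_0}$, and let $V(Q)=\sum_{R\supset Q}a(R)$. Then $\|\nabla V\|_q\lesssim\|a\|_q$. In particular, $\Per(\bT)\lesssim\sigma(Q_\bT)$ for every tree $\bT$.
\end{lemma}

\begin{proof}
We have $\nabla V\le\sum_{k\ge-1}a_k$, where $a_k(Q)$ is the sum of $|a(R)|$ over the boundedly many $R$ with $\ell(R)=2^k\ell(Q)$ and $Q\in\partial_1\DD_R$. For fixed $R$ and $k$, these cubes $Q$ have total measure $\lesssim2^{-k\beta}\sigma(R)$ by \eqref{thin}. Hence $\|a_k\|_q\lesssim2^{-k\beta/q}\|a\|_q$, and we sum in $k$. For the last claim take $q=1$, $a=1$ at $Q_\bT$, and $a=-1$ at the maximal subcubes of $Q_\bT$ that are not in $\bT$.
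\end{proof}

Fix a decomposition of $\Omega$ into closed dyadic Whitney cubes $I$ with $4\diam I\le\dist(4I,\pom)\le\dist(I,\pom)\le40\diam I$. Unless $\ell(I)$ exceeds the length of the root, choose $Q_I\in\DD$ with $\ell(Q_I)=\ell(I)$ containing a boundary point nearest to $I$. Put
\[
W_Q^m=\bigcup\{I:\ d(Q_I,Q)\le m\},\qquad W_Q=W_Q^0 .
\]
These sets may be empty or disconnected. Let $B_Q=B(x_Q,\kappa_0\ell(Q))$, where $\kappa_0=2^{k_0}$ is so large that $\frac14B_Q$ contains $Q$, and contains $3I$ whenever $Q_I\in\DD_Q$. Then $\lambda B_P\subset\lambda B_Q$ for $P\in\DD_Q$ and $\lambda\ge1$, and $2B_P\subset\frac34B_Q$ if also $\ell(P)\le\ell(Q)/4$.

For a solution $u$ let $o(I)=\osc_{2I}u$ and $o(Q)=\max\{o(I):Q_I=Q\}$, with $o(Q)=0$ if $W_Q$ is empty. The inequalities of Moser, Poincar\'e and Caccioppoli give
\begin{equation}\label{oscD}
o(I)\lesssim\cD u(X)\lesssim\sum_{J\cap B(X,\delta(X)/2)\ne\emptyset}o(J),\qquad X\in I .
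\end{equation}

\subsection{PDE estimates}

It is convenient to express the maximum principle in probabilistic terms. Extend $A$ by the identity to $\R^{n+1}$. Then $L$ generates a strong Markov process $(\gamma_t)$ with continuous paths, whose transition densities have Gaussian bounds, see \cite{Aro,MR}. Its exit distribution from an open set is the elliptic measure of that set, so solutions evaluated along the path are local martingales. We write $\PP^X$ and $\EE^X$ when $\gamma_0=X$. Let $\zeta$ be the exit time from $\Omega$ and $\gamma_*=\gamma_\zeta$, with $\gamma_*=\infty$ if $\zeta=\infty$. Thus $\omega^X(F)=\PP^X(\gamma_*\in F)$. Let $\pi^X(S)$ be the probability that the path meets $\overline S$ before time $\zeta$.

All radii below are $\lesssim R_0$. H\"older continuity at the boundary (see \cite[Theorem 6.18]{HKM} and \cite[Section 2]{HL}) gives $\alpha>0$ with
\begin{equation}\label{holder}
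\PP^X\big(\sup\nolimits_{t<\zeta}|\gamma_t-X|\ge\rho\big)\lesssim(\delta(X)/\rho)^\alpha .
\end{equation}
In particular $\PP^X(\gamma_*=\infty)\lesssim(\delta(X)/R_0)^\alpha$. Iterating \eqref{holder}, we see that the path travels a distance $\rho$ within $\{\delta\le t\}\cap\Omega$ with probability at most $Ce^{-c\rho/t}$.

Let $B$ be centered on $\pom$ and $\lambda>1$. Then $\omega^Z(\lambda B)\gtrsim_\lambda1$ for all $Z\in\overline B\cap\Omega$: move $Z$ towards the center until it first comes close to $\pom$, and use \eqref{holder} and Harnack's inequality. Hence, for any finite family of such balls,
\begin{equation}\label{hit}
\pi^X\Big(\bigcup_jB_j\Big)\lesssim_\lambda\omega^X\Big(\bigcup_j\lambda B_j\Big).
\end{equation}
If $X\notin B=B(x,r)$ and $T$ is the hitting time of $\overline B$, then \eqref{holder} and \eqref{hit} give, for $0<\eta<1$,
\begin{equation}\label{entrance}
\PP^X\big(\gamma\text{ meets }\tfrac12B\text{ before }\zeta,\text{ and }\delta(\gamma_T)\le\eta r\big)\lesssim\eta^\alpha\omega^X(2B).
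\end{equation}

\begin{lemma}\label{lem:forms}
Condition \eqref{Wp} is equivalent to each of the following, required for all $X\in\Omega$ and all Borel sets $F\subset\pom$:
\begin{align}
\omega^X(F)&\lesssim\big(\sigma(F)/\min\{\delta(X),R_0\}^n\big)^{1/p},\label{H1}\\
\omega^X(F)&\lesssim\big(\sigma(F)/\min\{\dist(X,F),R_0\}^n\big)^{1/p}.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
To get \eqref{H1} from \eqref{Wp}, cover $\pom$ by surface balls $\Delta(x,r)$ with $r=\frac18\min\{|x-X|,R_0\}$, boundedly many of each dyadic size, and add.

Assume \eqref{H1} and let $\rho=\min\{\dist(X,F),R_0\}$. We may suppose $\delta(X)\le\rho/2$. The function $v(Y)=\omega^Y(F)$, extended by zero, is a subsolution in $B(X,\rho)$. Moser's estimate with exponent $t=p/(2n)$ and Ahlfors regularity give
\[
v(X)^t\lesssim\sigma(F)^{t/p}\rho^{-n-1}\iint_{B(X,\rho/2)\cap\Omega}\delta^{-1/2}\,dY\lesssim\big(\sigma(F)/\rho^n\big)^{t/p},
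\]
which is \eqref{H2}. Finally, \eqref{H2} on $\partial(\frac32B)$ and the bound $\pi^X(\frac32B)\lesssim\omega^X(2B)$ give \eqref{Wp}.
\end{proof}

Assume \eqref{Wp} and let $s>p$. Applying \eqref{H2} to level sets, with poles on $\partial B_Q$, we obtain
\begin{equation}\label{Ls}
\int g\,d\omega^X\lesssim\pi^X(B_Q)\Big(\frac1{\sigma(Q)}\int g^s\,d\sigma\Big)^{1/s}
\end{equation}
whenever $X\notin B_Q$ and $g\ge0$ vanishes outside $\frac34B_Q$.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Throughout this section \eqref{Wp} holds, $q\ge2$, and $s$ is fixed with $p<s<q$.

\subsection{Reduction to a tree}

Let $u\not\equiv0$ be a bounded solution. Then $\xi=\lim_{t\uparrow\zeta}u(\gamma_t)$ exists almost surely and $u(X)=\EE^X\xi$. Neither $\xi$ nor $\gamma_*$ changes when an initial piece of the path is removed, so the strong Markov property applies to them. Fix a bounded Borel function $h$ on $\pom\cup\{\infty\}$ with $|\xi|\le h(\gamma_*)$, and let $h^*=h(\infty)+M(h^s)^{1/s}$, where $M$ is the Hardy--Littlewood maximal operator on $\pom$. We shall prove that
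\begin{equation}\label{goal}
\sum_{Q\in\DD_{Q^0}}o(Q)^q\sigma(Q)\lesssim\int_{CB_{Q^0}}(h^*)^q\,d\sigma,\qquad Q^0\in\DD .
\end{equation}
By \eqref{oscD} this gives the theorem. For \eqref{cmeq} take $h\equiv\|u\|_\infty$, and note that the Whitney cubes which meet $B(x,2r)$ and are larger than the root satisfy $\sum\ell(I)^n\lesssim r^n$. For \eqref{Lq} take $h=|f|$ and $h(\infty)=0$, and use the maximal theorem.

Define
\[
H(Q)=h(\infty)+\sup_{\rho\ge\ell(Q)}\Big(\frac1{\sigma(\Delta(x_Q,\rho))}\int_{\Delta(x_Q,\rho)}h^s\,d\sigma\Big)^{1/s}.
\]
Then $H(Q)\lesssim\inf_Qh^*$, and $H(R)\lesssim H(Q)$ if $R$ is within distance $m_0$ of $Q$ or of one of its ancestors.

For $Y\in2I$ and $Q=Q_I$, let $\mathcal P(Y)$ be the partition of $\pom$ into the maximal cubes $R$ with $Y\notin2B_R$. These satisfy $\ell(R)\approx\dist(Y,R)\gtrsim\ell(Q)$. So there are boundedly many in each generation, and each is within distance $m_0$ of $Q$ or of one of its ancestors. By \eqref{holder},
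\begin{equation}\label{far}
\pi^Y(B_R)\lesssim(\ell(Q)/\ell(R))^\alpha,\qquad R\in\mathcal P(Y).
\end{equation}
Together with \eqref{Ls} this gives $|u(Y)|\lesssim H(Q)$, and hence $o(Q)\lesssim H(Q)$.

\begin{proposition}\label{prop:tree}
Let $\bS$ be a finite tree not containing the root, let $X_0\in\Omega\setminus B_{Q_\bS}$, and write $\omega=\omega^{X_0}$. Suppose that
\[
H(Q)\le1,\qquad\omega(Q)\approx\omega(2B_Q)\approx\frac{\sigma(Q)}{\sigma(Q_\bS)},\qquad Q\in\bS .
\]
Then $\sum_{Q\in\bS}o(Q)^q\sigma(Q)\lesssim\sigma(Q_\bS)$.
\end{proposition}

We first deduce \eqref{goal} from this, by a stopping time argument of the kind used in \cite{CHMT,CHM}.

\begin{proof}[Proof of \eqref{goal}]
Call $Q_0$ \emph{regular} if $\omega^{X_0}(Q_0)\ge c_0$ for some $X_0\in\Omega$ with $\delta(X_0)\ge\ell(Q_0)$. If $c_0$ is small, \eqref{hit} and the pigeonhole principle show that every $Q$ with $W_Q\ne\emptyset$ is within distance $m_0$ of a regular cube of the same generation.

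Let $Q_0$ be regular and $\omega=\omega^{X_0}$. Select the maximal $Q\in\DD_{Q_0}$ with $\ell(Q)\le2^{-k_0}\ell(Q_0)$ for which
\[
\omega(Q)<\frac{c_0}4\,\frac{\sigma(Q)}{\sigma(Q_0)},\qquad\text{or}\qquad\omega(2B_Q)>K\frac{\sigma(Q)}{\sigma(Q_0)},\qquad\text{or}\qquad H(Q)>KH(Q_0).
\]
The cubes of the first kind have total $\omega$-measure at most $c_0/4$. The others have total $\sigma$-measure $\lesssim\sigma(Q_0)/K$, by the weak type inequality for $M$. By \eqref{H1} their $\omega$-measure is at most $c_0/4$ once $K$ is fixed large enough. The remaining set $E(Q_0)\subset Q_0$ has $\omega(E(Q_0))\ge c_0/2$, and so $\sigma(E(Q_0))\gtrsim\sigma(Q_0)$, again by \eqref{H1}.

Let $\bS(Q_0)$ be the tree of subcubes of $Q_0$ not contained in a selected cube. Apart from its first $k_0$ generations it is a union of boundedly many trees, and Proposition \ref{prop:tree} applies to $u/(KH(Q_0))$ on their finite truncations. On the first $k_0$ generations and on $\partial_{m_0}\bS(Q_0)$ we use $o(Q)\lesssim H(Q_0)$ and Lemma \ref{lem:grad}. Thus
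\[
\sum_{d(Q,\bS(Q_0))\le m_0}o(Q)^q\sigma(Q)\lesssim H(Q_0)^q\sigma(Q_0)\lesssim\int_{E(Q_0)}(h^*)^q\,d\sigma .
\]
Apply this to the maximal regular cubes $Q_0$ with $\ell(Q_0)\le\ell(Q^0)$ that lie in $CB_{Q^0}$, then to the maximal regular subcubes of the cubes just selected, and so on. The sets $E(Q_0)$ are pairwise disjoint, and every $Q\in\DD_{Q^0}$ with $W_Q\neq\emptyset$ is within distance $m_0$ of one of the trees. Summing gives \eqref{goal}.
\end{proof}

\subsection{The estimate on a tree}

The geometric part of the argument is contained in the next proposition, whose proof we postpone to Section \ref{sec:two}. Its second hypothesis is a \emph{lower} bound, for the oscillation over a set that need not be connected.

\begin{proposition}\label{prop:two}
Let $0<\varepsilon<1$ and $m\ge1$, and let $\cG\subset\DD$ be a finite family not containing the root. Let $u$ be a solution in $\Omega$ such that $|u|\le1$ on $2I$ whenever $Q_I\in\cG$, and $\osc_{W_Q^m}u\ge\varepsilon$ for every $Q\in\cG$. Then
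\[
\sum_{Q\in\cG}o(Q)^2\sigma(Q)\lesssim_{\varepsilon,m}\Per(\cG).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
Put $U(Q)=\EE^{X_0}[\xi\mid\gamma_*\in Q]$ for $Q\in\bS$, and $U(Q)=0$ for all other cubes. For $Q\in\DD$ define
\[
\Psi(Q)=\sup_{Y\in\Omega\setminus B_Q}\big|\EE^Y[\xi-U(Q);\ \gamma_*\in Q]\big| .
\]
This measures how much the averages of $\xi$ over $Q$ depend on the side from which $Q$ is seen. By \eqref{Ls} and the hypotheses, $|U(Q)|+\Psi(Q)\lesssim H(Q)$. Stopping the path when it reaches $\overline{B_R}$ gives, for every $R\in\DD$ and $c\in\R$,
\begin{equation}\label{key}
\big|\EE^Y[\xi-c;\ \gamma_*\in R]\big|\le\big(\Psi(R)+|U(R)-c|\big)\,\pi^Y(B_R),\qquad Y\notin B_R .
\end{equation}

\noindent\textbf{Step 1: a sub-mean value inequality.} If $Q\in\bS$ and $\mathcal F$ is a finite partition of $Q$ into proper subcubes, then
\begin{equation}\label{submean}
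\Psi(Q)^s\sigma(Q)\le C_1\sum_{P\in\mathcal F}\big(\Psi(P)^s+|U(P)-U(Q)|^s\big)\sigma(P).
\end{equation}
Indeed, let $t_P=\Psi(P)+|U(P)-U(Q)|$. By \eqref{key} we must bound $\sum_Pt_P\pi^Y(B_P)$ for $Y\notin B_Q$. For the children of $Q$ we use $\pi^Y\le1$. By \eqref{hit} the remaining terms add up to at most $C\int\sum t_P\mathbf 1_{2B_P}\,d\omega^Y$. Now apply \eqref{Ls} and the inequality $\|\sum t_P\mathbf 1_{2B_P}\|_{L^s(\sigma)}\lesssim\|\sum t_P\mathbf 1_P\|_{L^s(\sigma)}$, which follows by duality from the maximal theorem.

\smallskip
\noindent\textbf{Step 2: principal cubes.} Let $\vartheta\in(0,1)$ be small. Declare $Q_\bS$ principal. If $Q$ is principal and $\theta=\Psi(Q)$, let $\ch(Q)$ consist of the maximal proper subcubes $P$ of $Q$ such that
\[
P\notin\bS,\quad\text{or}\quad\Psi(P)\le\vartheta\theta,\quad\text{or}\quad\Psi(P)>\theta/\vartheta,\quad\text{or}\quad|U(P)-U(Q)|>\theta .
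\]
These cubes partition $Q$, and those in $\bS$ are declared principal. For $P\in\ch(Q)$ write $b(P)=|U(P)-U(Q)|\lesssim1$, and let $b(Q_\bS)=0$. We claim that
\begin{equation}\label{principal}
\sum_{Q\text{ principal}}\big(b(Q)^q+\Psi(Q)^q\big)\sigma(Q)\lesssim\sigma(Q_\bS).
\end{equation}

Let $|U|\le C_2$ on $\bS$. Let $\varphi$ be the convex $C^1$ function that equals $t^2$ for $|t|\le C_2$ and is affine on the two complementary half-lines. Write $\widetilde U(P)=\EE^{X_0}[\xi\mid\gamma_*\in P]$ whenever $\omega(P)>0$. For principal $Q$, the number $U(Q)$ is the $\omega$-average of $\widetilde U(P)$ over $P\in\ch(Q)$. Subtracting from $\varphi$ its tangent line at $U(Q)$, we find
\[
\sum_{P\in\ch(Q)\cap\bS}b(P)^2\omega(P)\le\sum_{P\in\ch(Q)}\varphi(\widetilde U(P))\,\omega(P)-\varphi(U(Q))\,\omega(Q).
\]
Summed over principal $Q$, the right side telescopes to at most $2C_2\int_{Q_\bS}h\,d\omega\lesssim1$. Since $q\ge2$, this proves the part of \eqref{principal} that involves $b$.

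Next multiply \eqref{submean}, with $\mathcal F=\ch(Q)$, by $\theta^{q-s}$. If $P\in\ch(Q)\cap\bS$, the stopping rules give
\[
\theta^{q-s}\Psi(P)^s\le\vartheta^s\theta^q+\vartheta^{q-s}\Psi(P)^q+\vartheta^{-s}b(P)^q,
\]
and in any case $\theta^{q-s}b(P)^s\le\vartheta^s\theta^q+\vartheta^{s-q}b(P)^q$. If $P\notin\bS$, the left sides of both inequalities are $\lesssim1$, and these cubes $P$ are pairwise disjoint as $Q$ varies. So the finite sum $\Sigma=\sum_{Q\text{ principal}}\Psi(Q)^q\sigma(Q)$ satisfies
\[
\Sigma\le C_1(2\vartheta^s+\vartheta^{q-s})\,\Sigma+C_\vartheta\,\sigma(Q_\bS).
\]
Because $q>s$, we can fix $\vartheta$ so that the first term is absorbed. This proves \eqref{principal}.

\smallskip
\noindent\textbf{Step 3: an upper bound for $u$.} For principal $Q$, let $\bT(Q)$ be the tree of its subcubes not contained in a member of $\ch(Q)$. These trees partition $\bS$. Put $\Theta=\Psi(Q)$ and $V=U(Q)$ on $\bT(Q)$, and $\Theta=1$, $V=0$ on $\DD\setminus\bS$. Then
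\begin{equation}\label{PsiTheta}
\Psi(R)+|U(R)-V(R)|\lesssim\Theta(R)\qquad\text{whenever }H(R)\lesssim1 .
\end{equation}
Both $\Theta-1$ and $V$ have the form considered in Lemma \ref{lem:grad}, with $a$ supported on $Q_\bS$ and the families $\ch(Q)$. By \eqref{principal}, $\|a\|_q^q\lesssim\sigma(Q_\bS)$ in both cases. Let $Q^{(j)}$ be the $j$-th ancestor of $Q$, when it exists, and set
\[
e(Q)=\sum_{j\ge0}2^{-j\alpha/2}\sum_{d(P,Q^{(j)})\le m_0}(\nabla\Theta+\nabla V)(P).
\]
Minkowski's inequality in $j$ and Lemma \ref{lem:grad} give
\begin{equation}\label{error}
\|e\|_q^q\lesssim\sigma(Q_\bS).
\end{equation}

Let $Y\in2I$ with $Q=Q_I\in\bS$, and let $R\in\mathcal P(Y)$. Summing along a path in $\DD$ from $Q$ up to an ancestor and then to $R$, we get
\[
|\Theta(R)-\Theta(Q)|+|V(R)-V(Q)|\lesssim(\ell(R)/\ell(Q))^{\alpha/2}e(Q).
\]
Hence \eqref{key}, \eqref{far} and \eqref{PsiTheta} yield
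\begin{equation}\label{tail}
\big|\EE^Y[\xi-c;\ \gamma_*\in R]\big|\lesssim\Big(\frac{\ell(Q)}{\ell(R)}\Big)^{\alpha/2}\big(\Theta(Q)+e(Q)+|c-V(Q)|\big).
\end{equation}
If $R_0<\infty$ this also holds for $R=\{\infty\}$, with $\ell(R):=R_0$, because $h(\infty)+|V(Q)|\lesssim1$ and $\Theta=1$ at the root. From now on we include $\{\infty\}$ in $\mathcal P(Y)$ in that case. Summing over $R$,
\begin{equation}\label{upper}
|u(Y)-V(Q)|\lesssim\Theta(Q)+e(Q).
\end{equation}

\noindent\textbf{Step 4: a lower bound for the oscillation.} Fix one of the trees $\bT$ from Step 3, and let $\theta$ and $V_\bT$ be the values of $\Theta$ and $V$ on it. Suppose $\theta>0$. Let $\eta$ be small and let $m$ be large depending on $\eta$. Implicit constants in this step depend on neither. Let $\cG$ be the family of cubes $Q$ such that every $P$ with $d(P,Q)\le m$ belongs to $\bT$ and has $e(P)\le\theta$. We claim that
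\begin{equation}\label{lower}
\osc_{W_Q^m}u\ge\eta\theta,\qquad Q\in\cG .
\end{equation}

Suppose that this fails for some $Q$, and write $\ell=\ell(Q)$. By \eqref{upper} there is $c$ with $|u-c|\le\eta\theta$ on $W_Q^m$ and $|c-V_\bT|\lesssim\theta$. Let $v(Y)=\EE^Y[\xi-c;\ \gamma_*\in Q]$. A path that starts at $Y\notin B_Q$ and ends in $Q$ must enter the set
\[
\{Z\in\Omega:\ \delta(Z)\le\eta^2\ell,\ \dist(Z,Q)\le\eta\ell\}\subset B_Q .
\]
We estimate $v$ at the entrance point $Z$, where $\delta(Z)=\eta^2\ell$ or $\dist(Z,Q)=\eta\ell$.

Split $Q$ into cubes $P$ with $\eta^2\ell/2<2\kappa_0\ell(P)\le\eta^2\ell$. They belong to $\bT$, and $Z\notin B_P$. By \eqref{key}, \eqref{PsiTheta}, \eqref{hit} and the bounded overlap of the balls $2B_P$,
\[
|v(Z)|\lesssim\theta\,\omega^Z\big(\{x:\dist(x,Q)<\eta^2\ell\}\big).
\]
Thus $|v(Z)|\lesssim\theta$ always, and by \eqref{holder} $|v(Z)|\lesssim\eta^\alpha\theta$ if $\dist(Z,Q)=\eta\ell$.

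Next let $\delta(Z)=\eta^2\ell$ and $\dist(Z,\pom\setminus Q)\ge\eta\ell$. Then $Z\in W_Q^m$. Each $R\in\mathcal P(Z)$ is either contained in $Q$, or disjoint from $Q$ with $\ell(R)\gtrsim\eta\ell$. Summing \eqref{tail} over the latter gives $|u(Z)-c-v(Z)|\lesssim\eta^{\alpha/2}\theta$, so $|v(Z)|\lesssim(\eta+\eta^{\alpha/2})\theta$.

In the remaining case $Z$ is within $\eta\ell$ of both $Q$ and $\pom\setminus Q$. By \eqref{hit}, \eqref{H2} and \eqref{thin}, this happens with probability $\lesssim\eta^{\beta/p}$.

Altogether $|v|\lesssim\eta^{\beta'}\theta$ on $\Omega\setminus B_Q$, for some $\beta'>0$. Consequently
\[
|U(Q)-c|\,\omega(Q)=|v(X_0)|\lesssim\eta^{\beta'}\theta\,\pi^{X_0}(B_Q)\lesssim\eta^{\beta'}\theta\,\omega(Q),
\]
and $\Psi(Q)\le\sup_{\Omega\setminus B_Q}|v|+|U(Q)-c|\lesssim\eta^{\beta'}\theta$. But $\Psi(Q)>\vartheta\theta$ because $Q\in\bT$. For $\eta$ small this is a contradiction, and \eqref{lower} follows. We now fix $\eta$ and $m$.

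\smallskip
\noindent\textbf{Step 5: conclusion.} Each cube of $\bT\setminus\cG$ lies in $\partial_m\bT$ or is within distance $m$ of some $P\in\bT$ with $e(P)>\theta$. Also, all neighbors of cubes of $\cG$ are in $\bT$. Hence, by Lemma \ref{lem:grad},
\[
\theta^q\Per(\cG)\lesssim\theta^q\mm(\bT\setminus\cG)\lesssim\theta^q\sigma(Q_\bT)+\sum_{Q\in\bT}e(Q)^q\sigma(Q).
\]
On $\bT\setminus\cG$ we use $o(Q)\lesssim\theta+e(Q)$, which follows from \eqref{upper}. On $\cG$ we have $o(Q)^q\lesssim\theta^{q-2}o(Q)^2$, and by \eqref{upper} and \eqref{lower} we may apply Proposition \ref{prop:two} to $(u-V_\bT)/(C\theta)$. The result is
\[
\sum_{Q\in\bT}o(Q)^q\sigma(Q)\lesssim\theta^q\sigma(Q_\bT)+\sum_{Q\in\bT}e(Q)^q\sigma(Q).
\]
By \eqref{upper} this is also true if $\theta=0$. Summing over $\bT$ and using \eqref{principal} and \eqref{error} finishes the proof.
\end{proof}

\subsection{Two-sided regions}\label{sec:two}

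It remains to prove Proposition \ref{prop:two}. The first lemma says that two separated sets which accompany the boundary at all nearby scales leave no room for a third.

\begin{lemma}\label{lem:three}
For every $m$ there is $N$, depending only on $m$, $n$ and Ahlfors regularity, with the following property. Let $\ell(Q)\le2^{-N}R_0$. Suppose that $S_0\subset W_Q$ is nonempty and that $S_1,S_2\subset\Omega$ both meet $W_P^m$ for every $P$ with $d(P,Q)\le N$. Then two of the three sets $S_0,S_1,S_2$ are joined by a curve in $W_Q^N$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\Omega_k,Q_k,S_i^k$ with $N=k\to\infty$. Normalize so that $x_{Q_k}=0$ and $\ell(Q_k)=1$. Along a subsequence, $\partial\Omega_k$ and $\overline{S_i^k}$ converge locally in the Hausdorff sense to closed sets $E$ and $S_i$. For small $t$, the set $E\cap B(0,R)$ can be covered by $C_Rt^{-n}$ balls of radius $t$, so $H^n|_E$ is locally finite.

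Let $V_i$ be the union of the components of $\R^{n+1}\setminus E$ that meet $S_i$. Then $V_0\ne\emptyset$. For every $y\in E$ and $0<t<1$, each of $V_1$ and $V_2$ contains a ball of radius $ct$ inside $B(y,t)$, where $c>0$ depends on $m$. The three sets $V_i$ are pairwise disjoint. Indeed, a curve from $S_i$ to $S_j$ avoiding $E$ could, for large $k$, be extended slightly to a curve from $S_i^k$ to $S_j^k$ at a fixed positive distance from $\partial\Omega_k$. That curve would lie in $\Omega_k$, and hence in $W^k_{Q_k}$.

Since $\partial V_i\subset E$, each $V_i$ has locally finite perimeter. By Federer's theorem \cite[Theorem 3.61 and Proposition 3.62]{AFP}, it has Lebesgue density $0$, $\frac12$ or $1$ at $H^n$-almost every point, and its perimeter is the $H^n$ measure of the set where the density is $\frac12$. The disjoint sets $V_1$ and $V_2$ have positive lower density at each point of $E$, so both have density $\frac12$ almost everywhere on $E$. Then $V_0$ has density $0$ almost everywhere on $E$, and its perimeter vanishes. So $\mathbf 1_{V_0}$ is almost everywhere constant. This is impossible, because $V_0$ and $V_1$ are disjoint nonempty open sets.
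\end{proof}

Let $\cG$ and $u$ be as in Proposition \ref{prop:two}. For the rest of the section constants may depend on $\varepsilon$ and $m$. Let $D$ be the interior of $\bigcup_{Q\in\cG}W_Q$ and $\tau$ the exit time from $D$. For a path starting in $D$, we have $\gamma_\tau\in W_{R}$ for some $R\in\cG\cap\partial_{m_0}\cG$. Choose such a cube by a fixed rule and call it $R_\tau$. For $Y\in W_Q\cap D$ put
\[
g_Y(I)=\sigma(Q)\,\PP^Y(\gamma\text{ meets }I\text{ before time }\tau).
\]
The second lemma says that a value of $u$ persists, at points that are well seen from $Y$, down to an ample part of the boundary of $\cG$.

\begin{lemma}\label{lem:persist}
There are $m_1\ge m_0$ and $c_1>0$ such that, for each $Q\in\cG\setminus\partial_{m_1}\cG$ and $Y\in W_Q$, there is a family $\mathcal R_Y\subset\partial_{m_0}\cG$ with the following properties. Let $\bT_Y$ be the family of cubes of length at most $2^{-k_0}\ell(Q)$ that contain a member of $\mathcal R_Y$.
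\begin{enumerate}
\item[$(a)$] $\mathcal R_Y\subset\bT_Y$, $\mm(\mathcal R_Y)\ge c_1\sigma(Q)$, and the maximal cubes of $\bT_Y$ are within distance $m_1$ of $Q$.
\item[$(b)$] For each $P\in\bT_Y$ there is a Whitney cube $I\subset W_P^{m_1}$ with $g_Y(I)\ge c_1\ell(I)^n$ and $\max_Iu\ge u(Y)-\varepsilon/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The martingale $u(\gamma_{t\wedge\tau})$ is bounded by $1$, so it stays above $u(Y)-\varepsilon/8$ with probability at least $\varepsilon/17$. Let $\mathcal E$ be the event that this happens and that the path stays in $B(Y,K_0\ell(Q))$ up to time $\tau$. By \eqref{holder} we can fix $K_0$ so that $\PP^Y(\mathcal E)\ge\varepsilon/20$. Here $K_0\ell(Q)\le R_0$ if $m_1$ is large, since the root is not in $\cG$. Moreover $\ell(R_\tau)\le2^{-k_0}\ell(Q)$ on $\mathcal E$, for otherwise $Q$ would be at bounded distance from $\partial_{m_0}\cG$.

Call a cube $P$ with $\ell(P)\le2^{-k_0}\ell(Q)$ \emph{bad} if
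\[
\PP^Y(\mathcal E,\ R_\tau\in\DD_P)<\frac1K\,\frac{\sigma(P)}{\sigma(Q)}\qquad\text{or}\qquad\omega^Y(2B_P)>K\frac{\sigma(P)}{\sigma(Q)} .
\]
Summing over the maximal cubes of the first kind, the probability that $\mathcal E$ occurs and $R_\tau$ lies in one of them is $\lesssim K_0^n/K$. By Vitali's lemma, the balls $2B_P$ of the second kind cover a part of $\pom$ of measure $\lesssim\sigma(Q)/K$. By \eqref{hit} and \eqref{H1}, $R_\tau$ lies in such a cube $P$ with probability $\lesssim K^{-1/p}$.

Let $\mathcal R_Y$ be the set of values taken by $R_\tau$ on $\mathcal E$ that lie in no bad cube. For $K$ fixed and large, $\PP^Y(R_\tau\in\mathcal R_Y)\ge\varepsilon/40$. Then \eqref{hit} and \eqref{H1} give $\mm(\mathcal R_Y)\gtrsim\sigma(Q)$, and $(a)$ follows.

Let $P\in\bT_Y$, so that $P$ is not bad and $Y\notin B_P$. If $R_\tau\in\DD_P$ then $\gamma_\tau\in\frac14B_P$, so the hitting time $T$ of $\overline{B_P}$ is less than $\tau$. By \eqref{entrance} with $\eta$ small depending on $K$,
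\[
\PP^Y\big(\mathcal E,\ T<\tau,\ \delta(\gamma_T)>\eta\ell(P)\big)\ge\frac1{2K}\,\frac{\sigma(P)}{\sigma(Q)} .
\]
On this event $\gamma_T$ lies in one of boundedly many Whitney cubes, and $u(\gamma_T)\ge u(Y)-\varepsilon/8$. This gives $(b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We first select a family of poles. Fix $\lambda\in\frac\varepsilon8\mathbb Z\cap[-2,2]$. Go through the cubes $Q\in\cG\setminus\partial_{m_1}\cG$ for which $W_Q$ contains a point $Y$ with $u(Y)\ge\lambda$, in order of decreasing length. Select one such $Y$, and write $Q_Y=Q$, unless $Q$ is within distance $m_1$ of $\bT_{Y'}$ for some $Y'$ selected earlier. In the end, each of these cubes is within distance $m_1$ of some $\bT_Y$.

The families $\mathcal R_Y$ are pairwise disjoint. Indeed, let $R\in\mathcal R_Y\cap\mathcal R_{Y'}$ with $Y'$ selected before $Y$. The maximal cube of $\bT_Y$ containing $R$ would belong to $\bT_{Y'}$ and be within distance $m_1$ of $Q_Y$, contrary to the selection rule. Therefore $\sum_Y\sigma(Q_Y)\lesssim\mm(\partial_{m_0}\cG)$.

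Do this for every $\lambda$, both for $u$ and for $-u$, and let $\mathcal Y$ be the list of all selected poles. By Lemma \ref{lem:grad},
\begin{equation}\label{poles}
\sum_{Y\in\mathcal Y}\Per(\bT_Y)\lesssim\sum_{Y\in\mathcal Y}\sigma(Q_Y)\lesssim\Per(\cG).
\end{equation}

Let $g=\sum_{Y\in\mathcal Y}g_Y$. We need two properties of $g$. First, suppose that $3I\subset D$ and that $J$ touches $I$. From any point of $I$, the path meets $J$ before leaving $3I$ with probability $\gtrsim1$. Hence
\begin{equation}\label{gharnack}
g(J)\gtrsim g(I).
\end{equation}
Second, let $Z\in I$ and let $\nu$ be the exit distribution from the interior of $3I$, starting at $Z$. Harnack's inequality gives $o(I)^2\lesssim\int|u-u(Z)|^2d\nu$. So, between the first visit to $I$ and the next exit from $3I$, the martingale $u(\gamma_t)$ gains on average $\gtrsim o(I)^2$ of quadratic variation. The cubes $3I$ have bounded overlap, and the expected quadratic variation up to time $\tau$ is at most $1$. With \eqref{poles} this gives
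\begin{equation}\label{energy}
\sum_{3I\subset D}g(I)\,o(I)^2\lesssim\Per(\cG).
\end{equation}

Let $N$ be given by Lemma \ref{lem:three} for $m_1$. Take $c_2$ small and $m_2$ large, depending on $N$, $m_1$ and $m$. Call $Q\in\cG$ \emph{exceptional} if it lies in $\partial_{m_2}\cG$ or in some $\partial_{m_2}\bT_Y$, or if $W_Q^N$ contains a Whitney cube with $3I\subset D$, $g(I)\ge c_2\ell(I)^n$ and $o(I)\ge c_2$. By \eqref{poles} and \eqref{energy}, the exceptional cubes have total mass $\lesssim\Per(\cG)$, and $o(Q)\le2$ for each of them. By \eqref{energy} again, it now suffices to prove that
\begin{equation}\label{seen}
g(I)\ge c_2\ell(I)^n\quad\text{whenever }Q=Q_I\in\cG\text{ is not exceptional.}
\end{equation}

Since $\osc_{W_Q^m}u\ge\varepsilon$, for one of our levels $\lambda$ the set $W_Q^m$ contains a point where $u\ge\lambda$ and a point where $u\le\lambda-7\varepsilon/8$. Hence $Q$ is within distance $m+m_1$ of $\bT_{Y_1}$ and of $\bT_{Y_2}$, where $Y_1$ was selected for $u$ at level $\lambda$ and $Y_2$ for $-u$ at level $7\varepsilon/8-\lambda$. As $Q$ is not exceptional, both families contain every $P$ with $d(P,Q)\le N$.

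Let $S$ be the union of the Whitney cubes $J$ with $g(J)\ge c_1\ell(J)^n$, and put
\[
S_0=I,\qquad S_1=S\cap\{u\ge\lambda-\varepsilon/8\},\qquad S_2=S\cap\{u\le\lambda-3\varepsilon/4\}.
\]
By Lemma \ref{lem:persist}$(b)$ these sets satisfy the hypotheses of Lemma \ref{lem:three}. So two of them are joined by a chain of boundedly many touching Whitney cubes in $W_Q^N$. One end of the chain meets $S$, so by \eqref{gharnack} all its cubes $J$, and all cubes touching them, satisfy $g(J)\ge c_2\ell(J)^n$. If the chain joined $S_1$ to $S_2$, one of its cubes would have $o(J)\ge c_2$, and $Q$ would be exceptional. Therefore it meets $I$, and \eqref{seen} follows. This completes the proof of Proposition \ref{prop:two}, and with it that of Theorem \ref{thm:sharp}.
\end{proof}

\section{Proof of Theorem \ref{thm:char} and Corollary \ref{cor}}\label{sec:char}

For harmonic measure the following lemma is due to Aikawa and Hirata \cite{AH} and Azzam \cite{Azz}. We need it for general coefficients, and include a proof in Section \ref{sec:doubling}.

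\begin{lemma}\label{lem:doubling}
$\omega_L$ is doubling if and only if $\Omega$ is semi-uniform.
\end{lemma}

Given the lemma, the implication $(b)\Longrightarrow(a)$ of Theorem \ref{thm:char} follows at once from Theorem \ref{thm:sharp}.

\subsection{Semi-uniformity and the Carleson measure estimate imply $A_\infty$}

Assume $\CME_q$. Let $F_j$ be finitely many disjoint Borel subsets of $\pom$, and let $J_j\subset B(x,r)$ be Whitney cubes, each repeated a bounded number of times. Then
\begin{equation}\label{signs}
\sum_j\ell(J_j)^n\Big(\osc_{Y\in J_j}\omega^Y(F_j)\Big)^q\lesssim r^n .
\end{equation}
To see this, apply \eqref{cmeq} to $u(Y)=\sum_j\pm\omega^Y(F_j)$, which is bounded by $1$, average over independent signs, and use \eqref{oscD} and Jensen's inequality. Packing conditions of this type come from \cite{GMT}. The nested sets in the next proof are the good covers of \cite{KKPT,CHMT}.

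\begin{proof}[Proof of Theorem \ref{thm:char}: $(a)\Longrightarrow(b)$]
By Lemma \ref{lem:doubling}, $\omega_L$ is doubling, so it suffices to prove \eqref{H1} for some $p$. Fix $X\in\Omega$ and write $\omega=\omega^X$. Call $Q$ \emph{remote} if $X\notin8B_Q$ and $\ell(Q)\le cR_0$, with $c$ small. Subcubes of remote cubes are remote, and $0<\omega(2B_Q)\lesssim\omega(Q)$ for remote $Q$.

By \eqref{entrance}, each remote $Q$ has a Whitney cube $I\subset W_Q^m$, with $m$ bounded, such that $\pi^X(I)\gtrsim\omega(Q)$. Let $Y_Q$ be its center. By Harnack's inequality,
\begin{equation}\label{pole}
\omega^{Y_Q}(F)\lesssim\omega(F)/\omega(Q)\quad\text{for all Borel sets }F .
\end{equation}
A cigar curve from $Y_Q$ to $x_Q$ shows that $\omega^{Y_Q}(Q)\ge2c_3$ for a uniform $c_3>0$.

Let $Q_0$ be remote, let $K$ and $k$ be large, and let $F\subset Q_0$ satisfy $\omega(F)<K^{-k}\omega(Q_0)$. We want to bound $\sigma(F)$, so by outer regularity we may take $F$ relatively open in $Q_0$. For $1\le j\le k$ let $\mathcal F_j$ be the family of maximal $Q\in\DD_{Q_0}$ with $\omega(F\cap Q)>K^{-j}\omega(Q)$, and let $\mathcal O_j$ be its union. Then $F\subset\mathcal O_1\subset\dots\subset\mathcal O_k$. For $Q\in\mathcal F_j$ with $j\ge2$, maximality and doubling give
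\[
\omega(Q\cap\mathcal O_{j-1})\le K^{j-1}\omega(F\cap Q)\lesssim K^{-1}\omega(Q).
\]
By \eqref{pole} we can fix $K$ so that the pairwise disjoint sets $F_Q=Q\setminus\mathcal O_{j-1}$ satisfy $\omega^{Y_Q}(F_Q)\ge c_3$.

Follow a cigar curve from $Y_Q$ to a boundary point at distance $\approx\ell(Q)$ from $Q$. By \eqref{holder}, $\omega^Y(F_Q)$ drops below $c_3/2$ after boundedly many Whitney cubes, so its oscillation on one of them is $\gtrsim1$. Now \eqref{signs} gives
\[
(k-1)\,\sigma(F)\le\sum_{j=2}^k\sum_{Q\in\mathcal F_j}\sigma(Q)\lesssim\sigma(Q_0).
\]
So, for a fixed large $k$, $\omega(F)<K^{-k}\omega(Q_0)$ implies $\sigma(F)\le\frac12\sigma(Q_0)$, in every remote cube $Q_0$. The usual Calder\'on--Zygmund iteration \cite{CF} then gives a uniform $p<\infty$ with $\omega(F)\lesssim(\sigma(F)/\sigma(Q_0))^{1/p}\omega(Q_0)$ for all Borel $F\subset Q_0$. Adding over the maximal remote cubes, of which there are boundedly many in each generation, we obtain \eqref{H1}.
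\end{proof}

\subsection{Doubling and semi-uniformity}\label{sec:doubling}

\begin{proof}[Proof of Lemma \ref{lem:doubling}]
Suppose that $\Omega$ is semi-uniform. We use the box argument, as in \cite{AH}. Let $\Delta=B\cap\pom$ have radius $r$, and put $v(Z)=\omega^Z(\Delta)$ and $w(Z)=\omega^Z(2\Delta)$. A cigar curve to the center of $B$ and Harnack's inequality give $v\gtrsim(\delta/r)^\nu$ in $4B\cap\Omega$, for some uniform $\nu$. This settles the poles $X\in3B$, for which $\delta(X)\ge\min\{\kappa,1\}r$. For the other poles it suffices to show that $w\lesssim v$ on $\Omega\cap\partial(3B)$.

Let $A_j$ be the set of $Z\in\Omega$ with $\delta(Z)\ge2^{-j}r$ that lie within $\sum_{i>j}r/(4i^2)$ of $\partial(3B)$, and let $a_j=\sup_{A_j}w/v$. Then $a_0\lesssim1$. Starting from $Z\in A_j$, stop the path when it leaves $\Omega$, reaches $\{\delta\ge2^{1-j}r\}$, or has moved a distance $r/(4j^2)$. In the first case it misses $2\Delta$, and in the second it is in $A_{j-1}$. The third has probability at most $C\exp(-c2^j/j^2)$. Hence $a_j\le a_{j-1}+C2^{j\nu}\exp(-c2^j/j^2)$, and $\sup_ja_j\lesssim1$.

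Conversely, suppose that $\omega_L$ is doubling. We use the following remark. If $\delta(X)\le2R_0$, $S\subset\{\delta\ge a\delta(X)\}$ is closed and $\pi^X(S)\ge a$, then a chain of at most $C_a$ Whitney cubes joins $X$ to $S$. Indeed, by \eqref{holder}, for small $\eta=\eta(a)$ some path reaches $S$ without entering $\{\delta\le\eta\delta(X)\}$. If $\delta(X)\le\eta R_0$ we can also require it to stay in $B(X,\delta(X)/\eta)$. If not, we replace its distant excursions by arcs on a sphere around $\pom$; the sets $S$ used below are first reached within distance $CR_0$ of $\pom$.

\emph{Going down.} Let $y\in\pom$, $\delta(X)\le2R_0$ and $|X-y|\le N\delta(X)$. Put $B=B(y,r)$ with $r=\delta(X)/10$. Doubling gives $\omega^X(2B)\lesssim\omega^X(\frac12B)$, with a constant independent of $N$, and also $\omega^X(\frac12B)\ge c_N$. By \eqref{entrance} there is $\eta_0$, independent of $N$, with $\pi^X(\partial B\cap\{\delta\ge\eta_0r\})\ge c_N/2$. So a chain of length $C_N$ joins $X$ to a point $X'$ with $|X'-y|=\delta(X)/10\le\delta(X')/\eta_0$. Iterating with $N=1/\eta_0$, we get a cigar curve from $X$ to $y$ whose constant depends on $N$.

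\emph{Going up.} Let $N$ be large, and normalize so that $\delta(X)=1$. We claim that if $R_0\ge CN$, then a chain of length $C_N$ joins $X$ to $S=\{\delta\ge2\}$. Choose $y\in\pom$ with $2N\le|y-X|\lesssim N$, and take the curve from $X$ to $y$ just constructed. If it meets $S$ we are done. If not, its initial part, up to distance $N$ from $X$, is covered by a chain of $O(\log N)$ balls $B(z,3+|z-X|/100)$ with $z\in\pom$. Doubling applies to these balls with a uniform $\kappa$, so the last one has $\omega^X$-measure at least $cN^{-\nu}$, with $c$ and $\nu$ independent of $N$. A path reaches it while avoiding $S$ with probability at most $Ce^{-cN}$. For a fixed large $N$ we get $\pi^X(S)\ge cN^{-\nu}/2$, and the claim follows from the remark.

Given $X$ and $y$ with $|X-y|\le2R_0$, go up until $\delta\gtrsim|X-y|$ and then go down to $y$. The lengths of the pieces form two geometric series, so this is a cigar curve. If $|X-y|>2R_0$, first move along the segment towards $y$.
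\end{proof}

\subsection{BMO data and reverse H\"older inequalities}

\begin{proof}[Proof of Corollary \ref{cor}]
Assume \eqref{Wp}, let $\|f\|_{\rm BMO}=1$, and fix $\Delta=B\cap\pom$ of radius $r\lesssim R_0$. Here $\omega^X(\pom)=1$, so we may subtract from $f$ its mean over $\Delta$. Write the result as $\sum_{k\ge0}f_k$, with $f_0$ supported in $8\Delta$ and $f_k$ in $2^{k+3}\Delta\setminus2^{k+2}\Delta$. The term $f_0$ is handled by \eqref{Lq} and the John--Nirenberg inequality. For $k\ge1$ and $X\in2B\cap\Omega$, stop the path on $\partial(2^{k+1}B)$. Then \eqref{holder}, \eqref{H2} and John--Nirenberg give $|u_{f_k}(X)|\lesssim k\,(2^{-k}\delta(X)/r)^\alpha$. By Caccioppoli's inequality these terms together contribute at most $C\iint_{B\cap\Omega}(\delta/r)^{\alpha q}\delta^{-1}dX\lesssim r^n$.

For the converse in $(i)$ we follow \cite{DKP,HL}. Let $\hat x$ be a boundary point nearest to $X$, and let $\Delta_X=\Delta(\hat x,10\delta(X))$. The criterion of Bennewitz and Lewis \cite{BL}, stated for general $L$ in \cite[Section 3]{HL}, says that $\omega_L$ is weak-$A_\infty$ if there are $\eta,c>0$ such that $\omega^X(F)\ge c$ whenever $\delta(X)<R_0$, $F\subset\Delta_X$ and $\sigma(F)\ge(1-\eta)\sigma(\Delta_X)$. Since $\omega^X(\Delta_X)\gtrsim1$, it suffices to show that $\omega^X(F')$ is small for compact $F'\subset\Delta_X$ with $\sigma(F')\le\eta\,\sigma(\Delta_X)$.

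Normalize so that $\delta(X)=1$, and let $\varepsilon$ be small. Comparison with the fundamental solution gives $\omega^X(\Delta(\hat x,3\varepsilon))\lesssim\varepsilon^{n-1}$, so we may assume that $F'$ misses this surface ball. Take $g\in C_c(\pom)$ with $\mathbf 1_{F'}\le g\le1$, $\int g\,d\sigma\lesssim\eta$, and $g=0$ on $\Delta(\hat x,2\varepsilon)$. Let $f=(1+\varepsilon\log Mg)_+$, where $M$ is now defined with Lipschitz averaging kernels, so that $f\in C_c(\pom)$. Then $\mathbf 1_{F'}\le f\le1$ and $\|f\|_{\rm BMO}\lesssim\varepsilon$ by \cite{CR}. If $\eta$ is small, $f=0$ on $\Delta(\hat x,\varepsilon)$. By \eqref{holder}, $u_f\lesssim\varepsilon^\alpha$ at the point of the segment $[X,\hat x]$ where $\delta=\varepsilon^2$. The hypothesis and \eqref{oscD} give $o(I)\lesssim\varepsilon$ for every $I$. Hence $\omega^X(F')\le u_f(X)\lesssim\varepsilon^\alpha+\varepsilon\log(1/\varepsilon)$, as required.

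In $(ii)$, Gehring's lemma for weak reverse H\"older inequalities (see \cite{AHT}) improves the exponent $p'$. H\"older's inequality then gives \eqref{H1} with some $p_0<p$ in place of $p$. Lemma \ref{lem:forms}, Theorem \ref{thm:sharp} and part $(i)$ now apply with $q=\max\{2,p\}>p_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

We build the example in $\R^2=\CC$ and then take a product. As in \cite{DM}, the boundary is a Cantor set whose length is matched to an elliptic measure. As in \cite{CFK}, the coefficients come from quasiconformal maps. Such maps of planar domains transform symmetric elliptic operators into symmetric elliptic operators, and preserve solutions and elliptic measure, see \cite{AIM}.

The estimates \eqref{holder} and \eqref{hit} hold in the complement of any uniformly perfect closed planar set. There, the Green function at a point $Z$ with $\delta(Z)\lesssim R_0$ is comparable to the probability of meeting $B(Z,\delta(Z)/2)$, if the pole is outside that disc. A path ``from $\infty$'' starts uniformly on a large circle. Fix $p\ge2$, let $N$ be a large odd integer, and put $h=2/N$. Constants may depend on $p$ but not on $N$.

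\subsection{The building block}

Let $S=[-1,1]$, $D=B(0,2)$ and $D^-=\{|z|<\frac12,\ \im z<0\}$. Put
\[
\psi(t)=\min\big\{t,\ \max\{h(t/h)^{1/p},\,2t^2\}\big\}.
\]
Then $t\psi'/\psi\in\{1/p,1,2\}$, $\psi(t)=t$ for $t\le h$ and for $t\ge\frac12$, and $\psi(t)=h(t/h)^{1/p}$ for $h\le t\le\sqrt h/2$. Define a quasiconformal map $\chi$ of $\CC\setminus S$ onto itself by
\[
\chi(z)=\psi(|z|)\,z/|z|\quad(z\in D^-),\qquad\chi(\pm1+z)=\pm1+4|z|z\quad(|z|<\tfrac14),
\]
and $\chi(z)=z$ elsewhere. Let $A^0$ be the matrix of the pullback of the Laplacian by $\chi$.

In $D$, the classical Green function of $\CC\setminus S$ with pole at $\infty$ is comparable to $\dist(z,S)\,|1-z^2|^{-1/2}$. So its pullback $w$ satisfies
\begin{equation}\label{w}
w\lesssim\dist(\cdot,S)\ \text{ in }D,\qquad w\approx\dist(\cdot,S)\ \text{ in }D\setminus D^- .
\end{equation}

Let $Y\in D^-$ and $\rho=\dist(Y,S)$. The elliptic measure $\omega_S^Y$ of $A^0$ in $\CC\setminus S$ has density $\lesssim1$ for $|x|\ge\frac34$. For $|x|<\frac34$ its density is
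\[
\lesssim1+\frac{\psi'(|x|)\,|\im\chi(Y)|}{\big|\chi(Y)-\psi(|x|)\,x/|x|\big|^2}.
\]
This is $\lesssim1/\rho$ if $|x|\ge|Y|/2$. If $|x|<|Y|/2$ it is $\lesssim\psi(|x|)/(|x|\psi(|Y|))+1\lesssim|x|^{1/p-1}\rho^{-1/p}$, because $\psi(t)t^{-1/p}$ is nondecreasing. Hence
\begin{equation}\label{slit}
\omega_S^Y(F)\lesssim(|F|/\rho)^{1/p},\qquad F\subset S .
\end{equation}

For integers $|j|<N/2$ let $\phi_j(z)=jh+hz/20$, and let $K\subset S$ be the attractor of these similarities. It is uniformly perfect, with constants independent of $N$. For a word $a=j_1\dots j_k$, possibly empty, write $\phi_a=\phi_{j_1}\circ\dots\circ\phi_{j_k}$, $K_a=\phi_a(K)$ and $D_a=\phi_a(D)$. Let $\Pi=\overline D\setminus\bigcup_jD_j$. Define $A=A^0\circ\phi_a^{-1}$ on $\phi_a(\Pi)$, and let $A$ be the identity outside $D$. For now $\omega$ and $\delta$ refer to $A$ and $\CC\setminus K$. Let $\mu=\omega^\infty$.

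\begin{lemma}\label{lem:block}
$\mu(K_j)\approx h$ for each $j$, and $\omega^Y(F)\lesssim(\mu(F)/\delta(Y))^{1/p}$ for $Y\in\Pi$ and $F\subset K$.
\end{lemma}

\begin{proof}
Let $G$ be the Green function with pole at $\infty$, let $\Sigma=\{\dist(\cdot,S)\le h\}$, and let $m=\max_\Sigma G$. Outside $\Sigma$ we have $A=A^0$, and $G-w$ is a bounded solution. Hence $w-Ch\le G\le w+m$ there. By \eqref{holder}, for a large constant $C'$,
\[
m\le\tfrac12\max\{G(Z):\dist(Z,S)\le C'h\}\le\tfrac12m+CC'h,
\]
so $m\lesssim h$. The lower bound for $G$, \eqref{w}, and Harnack's inequality through the gaps between the discs $D_j$ give $G\gtrsim\delta$ on $\Pi\setminus D^-$ and $G\approx h\approx\delta$ on $\Pi\cap\Sigma$. In particular $\mu(K_j)\approx\pi^\infty(\partial D_j)\approx h$.

Let $v(Y)=\omega^Y(F)$. Where $G(Y)\gtrsim\delta(Y)$, the Markov property and Harnack's inequality give $\mu(F)\gtrsim\delta(Y)v(Y)$, which suffices since $v\le1$. It remains to treat $Y\in D^-\setminus\Sigma$. Let $v_j$ be the supremum of $v$ on $\partial\Sigma\cap B(jh,2h)$. The Green function of $\CC\setminus\Sigma$ is also at least $w-Ch$. So a path from $\infty$ first meets $\Sigma$ within distance $Ch$ of $jh$ with probability $\gtrsim h$, and Harnack's inequality gives $h\sum_jv_j\lesssim\mu(F)$. Stopping the path from $Y$ on $\Sigma$, and using \eqref{hit}, \eqref{slit} and Jensen's inequality, we get
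\[
v(Y)\lesssim\int_0^1\Big(\frac{h\,\#\{j:v_j>t\}}{\delta(Y)}\Big)^{1/p}dt\le\Big(\frac{h\sum_jv_j}{\delta(Y)}\Big)^{1/p}.\qedhere
\]
\end{proof}

\subsection{The planar domain}

For each $k\in\mathbb Z$, place in the disc $B(10k,2)$ a translate of the block with $N=N_k$, where $N_k\to\infty$ as $|k|\to\infty$. Use the identity matrix outside these discs. Let $K^*$ be the union of the Cantor sets and $\mu$ the sum of their measures. From now on $\omega$ refers to $\CC\setminus K^*$. When we work inside one block we omit the translation.

Let $F\subset K_a$, and let $m$ be the maximum of $\omega^Y(F)$ on the circle $\phi_a(\{|z|=\frac32\})$. Let $m'$ be the same maximum for the elliptic measure of $D_a\setminus K_a$. From this circle, the path ends on $K_a$ before leaving $D_a$ with probability at least $c$. Hence $m'\le m\le m'+(1-c)m$. The same holds in $\CC\setminus K$, and $m'$ depends only on $\phi_a^{-1}(F)$. By Harnack's inequality on the circle, $m\approx\mu(\phi_a^{-1}F)$ and
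\begin{equation}\label{local}
\frac{\omega^Y(F)}{\omega^Y(K_a)}\approx\mu(\phi_a^{-1}F)\approx\frac{\mu(F)}{\mu(K_a)},\qquad Y\notin D_a .
\end{equation}
In particular, the ratios $m_{aj}=\mu(K_{aj})/\mu(K_a)$ lie in $[h/C_3,C_3h]$ for some constant $C_3$.

Put $\lambda(Y)=\mu(K_a)\dist(\phi_a^{-1}Y,K)$ for $Y\in\phi_a(\Pi)$, and $\lambda(Y)=\dist(Y,K^*)$ outside the blocks. We claim that
\begin{equation}\label{planarH}
\omega^Y(F)\lesssim(\mu(F)/\lambda(Y))^{1/p},\qquad F\subset K^*,\quad Y\in\CC\setminus K^* .
\end{equation}

First let $Y$ be outside the blocks. Let $m_R$ be the largest probability of reaching $\{|\im z|=R\}$ from the strip $\{|\im z|\le2\}$. Comparison with a linear function gives $m_R\le(1-c)(m_R+C/R)$, so $m_R\lesssim1/R$. By the symmetry of the Green function, each block has $\omega^Y$-measure $\lesssim1/\lambda(Y)$, and \eqref{local} gives $\omega^Y(F)\lesssim\mu(F)/\lambda(Y)$.

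Now let $Y\in\phi_a(\Pi)$. If $F\subset K_a$, then \eqref{planarH} follows from Lemma \ref{lem:block} for the paths that stay in $D_a$, and from \eqref{local} for the others. If $F\subset K_b\setminus K_{bj}$, where $D_a\subset D_{bj}$, the path must cross $\partial D_{bj}\subset\phi_b(\Pi)$. So the case just treated gives $\omega^Y(F)\lesssim(\mu(F)/\mu(K_{bj}))^{1/p}$. In the same way, $\omega^Y(F)\lesssim\mu(F)^{1/p}$ if $F$ lies in the other blocks. These bounds form a geometric series, and \eqref{planarH} follows.

Next we deform the plane so that $\mu$ becomes length. Fix a smooth diffeomorphism $\Phi^0$ of $\CC$, equal to the identity outside $B(0,\frac32)$, whose differential at each point of $S$ is $20C_3$ times a rotation. Thus $\Phi^0(S)$ is a long winding arc that does not depend on $N$. For large $N$, $\Phi^0$ is $C^1$-close to a similarity on each disc $B(jh,h/2)$. We can therefore modify it inside the discs $B(jh,h/3)$ to get a map $\Phi_a$, bi-Lipschitz with a uniform constant, that sends each $D_j$ by a similarity onto $B(\Phi^0(jh),2m_{aj})$.

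Define similarities by $s_\emptyset=\mathrm{id}$ and $s_{aj}=s_a\circ\Phi_a\circ\phi_j$ on $D$, so that $s_a$ has ratio $\mu(K_a)$. Put $\Phi=s_a\circ\Phi_a\circ\phi_a^{-1}$ on $\phi_a(\Pi)$, and $\Phi=\mathrm{id}$ outside the blocks. These definitions agree on the circles $\partial D_a$ and extend to a homeomorphism of $\CC$. It has bounded distortion off the real axis, so it is quasiconformal.

Let $E=\Phi(K^*)$. Each $\Phi(D_a)$ is a disc of radius $2\mu(K_a)$. The part of $E$ inside it consists of $N$ pieces of mass $\approx h\mu(K_a)$, evenly spaced along the arc $s_a(\Phi^0(S))$. It follows that $\mu(\Phi^{-1}B(x,r))\approx r$ for all $x\in E$ and $r>0$. So $E$ is Ahlfors regular of dimension $1$ and $H^1|_E\approx\Phi_*\mu$. Also $\dist(\Phi(Y),E)\approx\lambda(Y)$. Let $L'$ be the image of our operator under $\Phi$. Then \eqref{planarH} says that $L'$ satisfies \eqref{H1} in $\CC\setminus E$, with $n=1$.

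The complement of a closed subset of a line is semi-uniform: move away from the line to height $|X-y|$, and then straight to $y$. Cigar conditions can be stated equivalently with diameters in place of lengths, so quasiconformal maps of the plane preserve them \cite{MS}. Hence the domain $\CC\setminus E$ is semi-uniform.

\subsection{Failure of the Carleson measure estimate}

Fix a block, and consider the words $a$ of length less than $1/(2C_3h)$. Let $F_a$ be what remains of $K_{a0}$ after removing all the sets $K_{b0}$, where $b$ is one of these words and begins with $a0$. The sets $F_a$ are pairwise disjoint, and $\mu(F_a)\ge\frac12\mu(K_{a0})$. Let $v_a(z)=\omega^{\phi_a(z)}(F_a)$. We claim that
\begin{equation}\label{spike}
v_a(-it)\approx(h/t)^{1/p},\qquad2^ph\le t\le\sqrt h/2 .
\end{equation}
The upper bound is \eqref{planarH}. For the lower bound, note that $|\im\chi(z)|\le|\im z|$ in $D^-$, so $v_a\circ\chi^{-1}$ is harmonic in $D^-\cap\{\im z<-h\}$. By \eqref{local} and Harnack's inequality, it is $\gtrsim1$ on the segment $[-h,h]-ih$. Its value at $-i\psi(t)$ is therefore $\gtrsim h/\psi(t)=(h/t)^{1/p}$.

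By \eqref{spike} there is a constant $\Lambda$ such that $v_a(-i\Lambda t)\le\frac12v_a(-it)$ whenever $t$ and $\Lambda t$ are in the stated range. There are $\approx\log(1/h)$ such values of the form $t=\Lambda^lh$, $l\in\mathbb N$. For each of them we obtain a Whitney square of $\CC\setminus E$, of side $\approx\mu(K_a)t$, on which the elliptic measure of $\Phi(F_a)$ oscillates by $\gtrsim(h/t)^{1/p}$. These squares lie in a disc of bounded radius, and each occurs a bounded number of times. The left side of \eqref{signs}, with $n=1$ and $q=p$, is therefore
\[
\gtrsim\sum_a\mu(K_a)\,h\log(1/h)\approx\log(1/h).
\]
This is unbounded as the block varies, so $L'$ does not satisfy $\CME_p$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\Omega=(\CC\setminus E)\times\R^{n-1}$, and let $L$ be the sum of $L'$ and $-\Delta$ in the last $n-1$ variables. The boundary is Ahlfors regular, and $\sigma$ is comparable to the product of $H^1|_E$ and Lebesgue measure. The domain is semi-uniform. To join $X$ to $y$, follow half of a planar cigar curve up to $\delta\approx|X-y|$, translate in $\R^{n-1}$, and descend along a second planar cigar curve. Solutions that do not depend on the last variables show that $\CME_p$ fails.

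It remains to check \eqref{H1}. The diffusion of $L$ is the pair formed by that of $L'$ and an independent Brownian motion. Let $X=(Y,X')$ and $\rho=\delta(X)$. For $F\subset\pom$ with slices $F_x\subset\R^{n-1}$, put $g(x)=\min\{1,\rho^{1-n}|F_x|\}$. Let $T$ be the exit time of the planar path from $B(Y,\rho/2)$. Given the planar path, with exit point $x$ and exit time $\zeta\ge T$, the Brownian motion lies in $F_x$ at time $\zeta$ with probability at most
\[
\min\big\{1,C\zeta^{(1-n)/2}|F_x|\big\}\lesssim(1+\rho^2/T)^{(n-1)/2}g(x).
\]
By the Gaussian bounds, the first factor on the right has bounded expectation. The Markov property at time $T$, Harnack's inequality, and the planar form of \eqref{H1} applied to the level sets of $g$ now give
\[
\omega_L^X(F)\lesssim\int_Eg\,d\omega_{L'}^Y\lesssim\Big(\frac1\rho\int_Eg\,dH^1\Big)^{1/p}\lesssim\Big(\frac{\sigma(F)}{\rho^n}\Big)^{1/p}.
\]
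By Lemmas \ref{lem:forms} and \ref{lem:doubling}, \eqref{Wp} holds and $\omega_L\in A_\infty(\pom)$.
\end{proof}

\end{document}
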